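\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{result}{Main Result}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sw}{\operatorname{Sw}}
\newcommand{\Spec}{\operatorname{Spec}}
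\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{On the elimination of ramification in transcendental extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epp's theorem says that, under a mild condition on residue fields, an extension $L/K$ of complete discrete valuation fields acquires ramification index one after a finite extension $K'/K$. We study how ramified $K'/K$ has to be when the residue field of $K$ is perfect.

We prove optimal upper and lower bounds for the infimum of the possible conductors of $K'/K$. They follow from a generalization to transcendental extensions of Hilbert's formula for the different. We also prove that, in any dimension, potentially good reduction of a polarized variety of non-negative Kodaira dimension is attained over an extension whose conductor is bounded in terms of the Jacobian ideal of an arbitrary model. The same bound holds for stable models.
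\end{abstract}

\section{Introduction}

Let $K$ be a complete discrete valuation field with algebraically closed residue field $k$ of characteristic $p>0$ (for perfect $k$, see Remark \ref{rem:perfect}). Let $L/K$ be a separable, possibly transcendental, extension of complete discrete valuation fields. A finite extension $K'/K$ \emph{eliminates the ramification} of $L/K$ if $e(LK'/K')=1$. By a theorem of H.~Epp (\cite{epp}, \cite{kuhlmann}), such a $K'$ exists whenever $k$ is the largest perfect subfield of the residue field of $L$. This is the wild counterpart of Abhyankar's lemma and the local form of the reduced fibre theorem (\cite{blr}). It is a basic tool in ramification theory with imperfect residue fields (see \cite{kz}, \cite{katosaito}). It does not say how ramified $K'/K$ must be.

For a finite Galois extension $L/K$ with group $G$, the answer is classical. The field $K'$ has to contain $L$, so its least possible conductor is $c(L/K)$, where by the \emph{conductor} we mean the largest upper ramification break. Let $d(L/K)$ be the valuation of the logarithmic different, normalized so that a prime of $K$ has valuation one. Hilbert's formula (\cite[IV]{serre}) reads
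\begin{equation}\label{eq:hilbert}
d(L/K)=\int_0^\infty\left(1-\frac{1}{|G^s|}\right)ds,
\end{equation}
and it implies $d(L/K)\leq c(L/K)\leq \frac{p}{p-1}\,d(L/K)$.

For transcendental $L/K$, the logarithmic different has an analogue: the length $\delta_\tor(L/K)$ of the torsion part of $\hat{\Omega}^1_{\OO_L/\OO_K}(\log)$ (\cite{temkin}, \cite{leal}). Put
\[
\delta(L/K)=\frac{\delta_\tor(L/K)}{e(L/K)}.
\]
I.~Leal (\cite{leal}) proved that $\sw\chi_L=e(L/K)\sw\chi-\delta_\tor(L/K)$ for sufficiently ramified characters $\chi$ of $K$. In characteristic $p$ her condition is $\sw\chi>\frac{p}{p-1}\delta(L/K)$. Our first result shows that the same threshold governs Epp's theorem, in both equal and mixed characteristic.

\begin{result}[Theorem \ref{thm:epp}]\label{res:epp}
Assume that $k$ is the largest perfect subfield of the residue field of $L$. Let $\tau(L/K)$ be the infimum of the conductors of the finite Galois extensions of $K$ that eliminate the ramification of $L/K$. Then $\tau(L/K)$ is rational and
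\[
\delta(L/K)\ \leq\ \tau(L/K)\ \leq\ \frac{p}{p-1}\,\delta(L/K).
\]
\end{result}

Both bounds are attained. In contrast, the degree of $K'/K$ cannot be bounded in terms of $e(L/K)$ and $\delta_\tor(L/K)$ (Example \ref{ex:main}).

Main Result \ref{res:epp} comes from an exact formula. A transcendental extension has no groups $G^s$, but their orders have an analogue. For $s>0$, let $e_{L/K}(s)$ be the least value of $e(LK'/K')$ as $K'$ runs over the finite Galois extensions of $K$ of conductor less than $s$. In the finite Galois case $e_{L/K}(s)=|G^s|$, and the next result becomes (\ref{eq:hilbert}).

\begin{result}[Theorems \ref{thm:hilbert} and \ref{thm:epp}]\label{res:hilbert}
Under the same assumption, $e_{L/K}$ is a non-increasing step function with rational jumps, and its values are powers of $p$. For every finite Galois extension $K'/K$ that eliminates the ramification of $L/K$,
\[
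d(K'/K)-d(LK'/L)=\int_0^\infty\left(1-\frac{1}{e_{L/K}(s)}\right)ds.
\]
This number lies between $\frac{p-1}{p}\,\delta(L/K)$ and $\delta(L/K)$.
\end{result}

We then turn to the global problem. Curves of genus at least two and abelian varieties acquire semistable reduction as soon as inertia acts unipotently on $H^1$. For them, bounds on the ramification of cohomology (such as those studied in \cite{leal2}) control the required extension. No such criterion is available for general varieties, but our method does not need one.

Let $X$ be a smooth proper variety over $K$ and $\XX$ any proper flat model of $X$. Let $j(\XX)$ be the supremum of the valuations of the Jacobian ideal of $\XX/\OO_K$ at integral points (see Section \ref{sec:global}).

\begin{result}[Theorem \ref{thm:reduction}]\label{res:global}
Let $s>\max\{0,\,2j(\XX)-1\}$.
\begin{enumerate}[(i)]
\item Assume that $X$ has a semistable model $\YY$ over a finite extension of $K$. Then each lattice $H^0(\YY,\omega_\YY^{\otimes r})$ is defined over a finite Galois extension of conductor less than $s$. So is the stable model of $X$, if $\omega_X$ is ample and the canonical ring of $\YY$ is finitely generated.
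\item Assume that $X$ is geometrically connected and has a nonzero pluricanonical form, and that $(X,\LL)$ has potentially good reduction for an ample line bundle $\LL$. Then $X$ has good reduction over a finite Galois extension of conductor less than $s$.
\end{enumerate}
\end{result}

For a hypersurface $F=0$, one may replace $2j(\XX)$ by the valuation of the discriminant of $F$. Both statements follow from Theorem \ref{thm:norm}, which concerns the supremum norm on pluricanonical forms and holds for every $X$.

We use Epp's theorem as an input, and we prove nothing about the existence of semistable models. We know that the bound in Main Result \ref{res:global}(i) is optimal only for $p=2$.

The main tool is Lemma \ref{lem:congruence}. It says that an arbitrary finite extension of $K$, after being enlarged, lies in a family that is constant modulo $\pi_K^{\mu}$ and whose general member has conductor barely above $\mu-1$. We transport solutions along this family. The idea of perturbing Eisenstein polynomials and comparing truncated valuation rings goes back to Krasner and Deligne (\cite{deligne}). The lifting step in Proposition \ref{prop:key} is Fontaine's property $(\mathrm{P}_m)$ (\cite{fontaine}, see also \cite{yoshida}). For divisorial valuations, the different of $LK'/L$ has been studied by Waeterschoot on curves (\cite{waeterschoot}), and by Posva for Artin--Schreier and Frobenius base change (\cite{posva}).

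Section \ref{sec:cong} recalls some classical ramification theory and constructs the families. Section \ref{sec:elim} gives a first bound in Epp's theorem. Section \ref{sec:hilbert} proves Main Results \ref{res:epp} and \ref{res:hilbert} and attaches a new $\psi$-function to $L/K$. Section \ref{sec:global} proves Main Result \ref{res:global}.

\begin{notation}
For a complete discrete valuation field $F$, we write $\OO_F$, $\m_F$, $\pi_F$ and $v_F$ for its ring of integers, maximal ideal, a prime element and the normalized valuation. We put $\pi=\pi_K$ and fix an algebraic closure $\Kb$. On every valued extension of $K$, the letter $v$ denotes the valuation with $v(\pi)=1$.

For a finite separable extension $M/F$ of complete discrete valuation fields over $K$, with different $\DD_{M/F}$, we put
\[
d(M/F)=v(\DD_{M/F})-v(\pi_F)+v(\pi_M).
\]
This is additive in towers and vanishes for tame extensions. It is non-negative because the trace maps $\m_M$ into $\m_F$.

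An extension is \emph{weakly unramified} if its ramification index is one. A finite extension is \emph{totally ramified} if its ramification index equals its degree. For $s>0$, $\KK_s$ is the directed set of finite Galois extensions $K'/K$ with $c(K'/K)<s$, that is, those fixed by $G_K^s$. Tame extensions have conductor $0$. When $K'/K$ is Galois, all composita $LK'$ are conjugate, so $e(LK'/K')$ and $d(LK'/L)$ are well defined.
\end{notation}

\section{Congruent extensions of small conductor}\label{sec:cong}

We begin with the classical facts that we need; see \cite[IV]{serre} and, for non-Galois extensions, \cite[Appendice]{deligne}. Let $M/F$ be a finite, separable, totally ramified extension of complete discrete valuation fields, and $u$ a prime of $M$. Choose a complete weakly unramified extension $\tilde F/F$ with algebraically closed residue field. Then $\tilde M=M\otimes_F\tilde F$ is a field, defined by the same Eisenstein polynomial. Put $G=G_{\tilde F}$, $H=G_{\tilde M}$ and $c(M/F)=c(\tilde M/\tilde F)$.

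\begin{enumerate}
\item[(R1)] The function $\psi(t)=\int_0^t[G:HG^w]\,dw$ satisfies $H\cap G^t=H^{\psi(t)}$.
\item[(R2)] For $t>0$, two conjugates $u',u''$ of $u$ are in the same $G^t$-orbit if and only if $[M:F]\,v_F(u''/u'-1)\geq\psi(t)$.
\item[(R3)] If $M\neq F$ and $u'$ runs over the conjugates of $u$ other than $u$, then
\[
c(M/F)=\sum_{u'}v_F(u'/u-1)+\max_{u'}v_F(u'/u-1).
\]
The sum on the right equals $d(M/F)/v(\pi_F)$.
\item[(R4)] If $M/F$ is Galois with group $\Gamma$, then $d(M/F)=v(\pi_F)\int_0^\infty(1-|\Gamma^t|^{-1})\,dt$.
\end{enumerate}

In particular $d(K'/K)\leq c(K'/K)$ for every finite separable $K'/K$, with strict inequality when $K'/K$ is wild.

\begin{lemma}\label{lem:congruence}
Let $N/K$ be a finite extension, not necessarily separable, and let $1\leq\mu<1+s$. There are an Eisenstein polynomial $f\in\OO_K[y]$, of degree $n$, and integers $a\geq1$ and $0<b<n$ with the following properties. Put $m=an+b$ and, for $\lambda\in\OO_K$,
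\[
f_\lambda=f+\lambda\pi^ay^b,\qquad N_\lambda=K[y]/(f_\lambda).
\]
\begin{enumerate}[(i)]
\item $N_0$ contains $N$, and $m/n>\mu$.
\item The $\OO_K$-algebra $\OO_{N_\lambda}/(y^m)$ is independent of $\lambda$.
\item If $\lambda$ is a unit, then $N_\lambda/K$ is separable, $c(N_\lambda/K)<s$ and $d(N_\lambda/K)=m/n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the Eisenstein polynomial of a prime of $N$. Choose a power $P>1$ of $p$ such that $\mu<1+s(P-1)/P$. Let $Q$ be a much larger power of $p$, and put $f(y)=g(y^Q)$. For $Q$ large enough, the following two conditions hold. First, there is an integer $m$ prime to $p$ with
\[
\mu<\frac mn<1+\frac{P-1}{P}\,s.
\]
Second, $v\big(\binom{Qh}{i}\big)>1+s$ for all $h\geq0$ and $0<i<P$, because this binomial coefficient is divisible by $Q/P$.

Write $m=an+b$ with $0\leq b<n$. Then $a\geq1$ and $p\nmid b$. Every $f_\lambda$ is Eisenstein, and (i) holds. Since $\pi^ay^b\in y^m\OO_{N_\lambda}$, we have $\OO_{N_\lambda}/(y^m)=\OO_K[y]/(f,y^m,\pi^ay^b)$, which is (ii).

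Let $\lambda$ be a unit and $u$ a root of $f_\lambda$. Write $f_\lambda(u(1+w))=\sum_{i=1}^nc_iw^i$. Each monomial of $f_\lambda(u)$ has valuation at least $1$. So $v(c_i)\geq1$ for all $i$, and $v(c_n)=1$. By the second condition and $p\nmid b$,
\[
v(c_1)=m/n,\qquad v(c_i)\geq m/n\quad\text{for } i<P.
\]
Hence $f_\lambda$ is separable. The nonzero roots of $\sum c_iw^i$ are the elements $u'/u-1$, and their valuations add up to $m/n-1$.

For each such root $w$ there is an $i\geq2$ with $v(c_i)+(i-1)v(w)\leq m/n$. If $i<P$, this forces $v(w)=0$. Otherwise $v(w)\leq(m/n-1)/(P-1)$. By (R3),
\[
c(N_\lambda/K)\leq\frac{P}{P-1}\left(\frac mn-1\right)<s.\qedhere
\]
\end{proof}

Taking Galois closures and letting $\mu$ tend to $1+s$, we get
\begin{equation}\label{eq:limd}
\lim_{K'\in\KK_s}d(K'/K)=s.
\end{equation}

\section{Elimination of ramification with bounded conductor}\label{sec:elim}

Let $L/K$ be an extension of complete discrete valuation fields, and $l$ the residue field of $L$. A \emph{coefficient subfield} of $L/K$ is a complete subextension $L_0$ that is weakly unramified over $K$ and has residue field $l$. By Cohen's structure theory, there is one containing any given lift of a $p$-basis of $l$. The extension $L/L_0$ is totally ramified of degree $e(L/K)$.

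Since $k$ is algebraically closed, the ring of integers $R$ of a weakly unramified extension of $K$ is formally smooth over $\OO_K$ for the $\pi$-adic topology. Moreover, for every finite $N/K$, the ring $\OO_N\otimes_{\OO_K}R$ is a discrete valuation ring, weakly unramified over $\OO_N$. Applying this to a coefficient subfield gives $e(LN/N)\leq e(L/K)$. Thus the ramification index never increases under a finite extension of the base.

We shall use Epp's theorem in the following form.

\begin{theorem}[{\cite{epp}, \cite{kuhlmann}, \cite[Tag 09F9]{stacks}}]\label{thm:eppclassical}
If $\bigcap_n l^{p^n}=k$, there are a finite extension $N/K$ and a compositum $LN$ that is weakly unramified over $N$.
\end{theorem}

\begin{definition}
We call $L/K$ \emph{admissible} if it is separable and satisfies the conclusion of Theorem \ref{thm:eppclassical}. We then put, for $s>0$,
\[
e_{L/K}(s)=\min_{K'\in\KK_s}e(LK'/K'),\qquad \tau(L/K)=\inf\{s>0: e_{L/K}(s)=1\}.
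\]
\end{definition}

Admissibility passes to complete subextensions of $L/K$, and to $LK'/K'$ for $K'/K$ finite Galois.

A separable extension has a coefficient subfield $L_0$ with $L/L_0$ separable. Only characteristic $p$ needs an argument. Write $L=l((u))$. If $\partial\pi/\partial u\neq0$, take $L_0=l((\pi))$. Otherwise, since $\pi\notin L^p$, we have $\partial\pi/\partial b\neq0$ for some member $b$ of a $p$-basis of $l$. Replacing the lift $b$ by $b-u$ changes $\partial/\partial u$ into $\partial/\partial u+\partial/\partial b$, and we are in the first case.

\begin{proposition}\label{prop:key}
Let $L/K$ be admissible, and $L_0$ a coefficient subfield with $L/L_0$ separable. Then $e_{L/K}(s)=1$ for every $s>c(L/L_0)$.
\end{proposition}

\begin{proof}
We may assume that $L\neq L_0$. Put $R=\OO_{L_0}$ and $\mu=1+c(L/L_0)$, and write $\OO_L=R[T]/(h)$ with $h$ Eisenstein. Choose $N$ such that $LN/N$ is weakly unramified, and apply Lemma \ref{lem:congruence}.

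The extension $LN_0/N_0$ is weakly unramified. So $\OO_{LN_0}=\OO_{N_0}\otimes_{\OO_K}R'$, where $R'$ is the ring of integers of a coefficient subfield of $LN_0/K$. Put $A=\OO_{N_1}\otimes_{\OO_K}R'$, which is weakly unramified over $\OO_{N_1}$. By Lemma \ref{lem:congruence}(ii), we have a homomorphism of $\OO_K$-algebras
\[
\OO_L\longrightarrow\OO_{LN_0}/(y^m)\simeq A/(y^m).
\]
By formal smoothness, its restriction to $R$ lifts to an $\OO_K$-algebra homomorphism $R\to A$. This lift preserves $v$, and we use it to regard $h$ as a polynomial over $A$. Lifting the image of $T$, we get $x\in A$ with $v(h(x))\geq m/n>\mu$.

Let $u$ be a root of $h$ nearest to $x$, and put $\rho=\max_{u'\neq u}v(u-u')$. For every other root $u'$ we have $v(x-u')\leq v(u-u')$. If $v(x-u)\leq\rho$, then (R3) gives
\[
v(h(x))\leq\rho+\sum_{u'\neq u}v(u-u')=1+c(L/L_0)=\mu,
\]
a contradiction. So $v(x-u)>\rho$, and $u\in A$ by Krasner's lemma.

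Therefore $\OO_L$ embeds in $A$ over $\OO_K$, and some compositum $LN_1$ is weakly unramified over $N_1$. The Galois closure of $N_1/K$ lies in $\KK_s$ and eliminates the ramification of $L/K$.
\end{proof}

The same proof bounds $\tau$ for covers in terms of the filtration of Abbes and Saito.

\begin{corollary}
Let $L/K$ be admissible. Assume that $L$ is a finite Galois extension of a complete field $F$ that is weakly unramified over $K$, and that $G_{F,\log}^{r+}$ acts trivially on $L$, where $r\geq0$. Then $\tau(L/K)\leq r$.
\end{corollary}

\begin{proof}
Write $\OO_L=\OO_F[T_1,\ldots,T_\nu]/(h_1,\ldots,h_\nu)$. For rational $t>r+1$, the non-logarithmic group $G_F^t$ acts trivially on $L$ (\cite[Proposition 3.15]{abbessaito}). This means that each geometric connected component of the affinoid $\{v(h_i)\geq t\}$ contains exactly one common zero of the $h_i$.

Let $s>r$, and repeat the preceding proof with $R=\OO_F$ and $\mu=r+1$. It produces an $A$-valued point of this affinoid for $t=m/n$. The geometric component containing that point is stable under the absolute Galois group of $A[1/\pi]$. So the unique zero in it has coordinates in $A$, and we conclude as before.
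\end{proof}

\begin{lemma}\label{lem:step}
Let $L/K$ be admissible. Then $e_{L/K}$ is non-increasing, left continuous and equal to $1$ for large $s$. Its values are powers of $p$ dividing $e(L/K)$.
\end{lemma}

\begin{proof}
The first two assertions follow from $\KK_s=\bigcup_{s'<s}\KK_{s'}$, and the third from Proposition \ref{prop:key}. Let $K'\in\KK_s$, and let $a$ be the prime-to-$p$ part of $e(LK'/K')$. Then $K''=K'(\pi_{K'}^{1/a})$ lies in $\KK_s$, and $LK''/LK'$ is unramified. So $e(LK''/K'')=e(LK'/K')/a$. Applying this to a minimizing $K'$ and to $K'=K$ gives the last assertion.
\end{proof}

\section{Hilbert's formula and a new $\psi$-function}\label{sec:hilbert}

In this section $L/K$ is admissible. For a finite Galois extension $K'/K$, put
\[
\Delta(K')=d(K'/K)-d(LK'/L).
\]
Let $L_0$ be a coefficient subfield with $L/L_0$ separable. Then $d(L_0K'/L_0)=d(K'/K)$, and computing $d(LK'/L_0)$ in two ways gives
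\begin{equation}\label{eq:sym}
\Delta(K')=d(L/L_0)-d(LK'/L_0K').
\end{equation}
If $K_1\subset K_2$, then $\Delta(K_2)-\Delta(K_1)=d(K_2/K_1)-d(LK_2/LK_1)$. Since $d\geq0$ and $\DD_{LK_2/LK_1}$ divides $\DD_{K_2/K_1}$, we get
\begin{equation}\label{eq:lip}
-v(\pi_{K_1})\leq\Delta(K_2)-\Delta(K_1)\leq d(K_2/K_1).
\end{equation}

The next proposition computes this difference exactly once the ramification index is as small as it can be in $\KK_s$.

\begin{proposition}\label{prop:slope}
Let $s>0$ and $E=e_{L/K}(s)$. Let $K_1\subset K_2$ be fields in $\KK_s$, and assume that $e(LK_1/K_1)=E$. Then
\[
\Delta(K_2)-\Delta(K_1)=\left(1-\frac1E\right)d(K_2/K_1).
\]
\end{proposition}

\begin{proof}
Put $L_1=LK_1$ and $s_1=\psi_{K_1/K}(s)$, so that $G_{K_1}^{s_1}=G_K^s$. A finite separable extension of $K_1$ has conductor less than $s_1$ if and only if its Galois closure over $K$ lies in $\KK_s$.

Let $F$ be a coefficient subfield of $L_1/K_1$ with $L_1/F$ separable; then $[L_1:F]=E$. We use the notation $u$, $G$, $H$, $\psi$ of Section \ref{sec:cong} for $L_1/F$.

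We claim that $G^{s_1}$ acts transitively on the conjugates of $u$. By (R2), its orbits are the classes of an equivalence relation defined by the valuation. They are therefore permuted by the whole absolute Galois group of $F$. So the set of orbits is the set of $F$-embeddings of an intermediate field $F\subset L^\flat\subset L_1$, and $c(L^\flat/F)<s_1$.

Apply Proposition \ref{prop:key} to $L^\flat/K_1$. It gives a finite Galois extension $K_3/K_1$ of conductor less than $s_1$ with $e(L^\flat K_3/K_3)=1$. Hence $e(L_1K_3/K_3)\leq[L_1:L^\flat]$. The Galois closure of $K_3$ over $K$ lies in $\KK_s$, so $E\leq[L_1:L^\flat]$ by the minimality of $E$. Thus $L^\flat=F$, which proves the claim.

The claim says that $G=HG^{s_1}$. By (R1), for $t\leq s_1$ we have $\psi(t)=t$, and so
\[
H^t=H\cap G^t,\qquad G^t=H^tG^{s_1}.
\]
Let $\Gamma=\Gal(K_2/K_1)$. Since $\tilde F/K_1$ is weakly unramified, the image of $G^t$ in $\Gamma$ is $\Gamma^t$. As $\Gamma^{s_1}=1$, the image of $H^t$ in $\Gamma$ is also $\Gamma^t$, for every $t\geq0$.

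Finally, $e(LK_2/K_2)=E$ by the minimality of $E$. So $L_1K_2/L_1$ is totally ramified with group $\Gamma$, and we have just shown that it has the same upper filtration as $K_2/K_1$. Since $v(\pi_{L_1})=v(\pi_{K_1})/E$, (R4) gives $d(L_1K_2/L_1)=d(K_2/K_1)/E$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $L/K$ be admissible. The jumps of $e_{L/K}$ are rational, and for every $s>0$
\[
\lim_{K'\in\KK_s}\Delta(K')=\int_0^s\left(1-\frac{1}{e_{L/K}(t)}\right)dt.
\]
If $K'/K$ is finite Galois and eliminates the ramification of $L/K$, then $\Delta(K')$ equals
\[
\Delta(L/K):=\int_0^\infty\left(1-\frac{1}{e_{L/K}(t)}\right)dt.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:slope} and (\ref{eq:limd}), the limit exists. Call it $\Phi(s)$. For any $K_1\in\KK_s$ with $e(LK_1/K_1)=e_{L/K}(s)$, we have
\begin{equation}\label{eq:affine}
\Phi(s)=\Delta(K_1)+\left(1-\frac{1}{e_{L/K}(s)}\right)\big(s-d(K_1/K)\big).
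\end{equation}
If $e_{L/K}$ is constant on $[s,s']$, one field $K_1$ serves for the whole interval. So on each interval where $e_{L/K}$ is constant, $\Phi$ is affine with rational coefficients and has slope $1-1/e_{L/K}$.

Let $0<s<s'$. In (\ref{eq:lip}), pass to the limit over $K_2\in\KK_{s'}$ and then over $K_1\in\KK_s$. Since $v(\pi_{K_1})\to0$, we get
\[
0\leq \Phi(s')-\Phi(s)\leq s'-s.
\]
If instead $K_1$ runs over the tame extensions, for which $\Delta(K_1)=d(K_1/K)=0$, we get $0\leq \Phi(s')\leq s'$. Thus $\Phi$ is continuous and tends to $0$ at $0$. This proves the formula for the limit.

A jump of $e_{L/K}$ is a point where two affine functions with rational coefficients and different slopes agree, so it is rational. If $K'$ eliminates the ramification, take $K_1=K'$ and $s>c(K'/K)$ in (\ref{eq:affine}).
\end{proof}

\begin{remark}
For such a $K'$, the conductor ideal of $\OO_L\otimes_{\OO_K}\OO_{K'}$ in its normalization is $\DD_{K'/K}\DD_{LK'/L}^{-1}$ on each factor (\cite[III, \S6]{serre}). Its valuation is $\Delta(L/K)+1-1/e(L/K)$. So Theorem \ref{thm:hilbert} computes the failure of normality after base change.
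\end{remark}

We now compare these invariants with $\delta(L/K)$. Put $R=\OO_{L_0}$ and $e=e(L/K)$. Let $u$ be a prime of $L$ and $h=T^e+\sum_{i<e}a_iT^i$ its Eisenstein polynomial over $R$. The module $\hat\Omega^1_{R/\OO_K}$ is completed free on the differentials of a lifted $p$-basis.

We have $u^e=\pi w$ with $w=-\sum(a_i/\pi)u^i$ a unit. So $\hat\Omega^1_{\OO_L/\OO_K}(\log)$ is the quotient of the completed free module $\OO_L\,d\log u\oplus(\OO_L\otimes_R\hat\Omega^1_{R/\OO_K})$ by the single element
\[
\eta=ew\,d\log u-dw=\frac{uh'(u)}{\pi}\,d\log u+\sum_{i<e}u^i\,d\!\left(\frac{a_i}{\pi}\right).
\]
Therefore $\delta(L/K)$ is the least valuation of a coordinate of $\eta$. The first coordinate has valuation $d(L/L_0)$.

\begin{lemma}\label{lem:delta}
If $K'/K$ is finite Galois and eliminates the ramification of $L/K$, then
\[
\Delta(K')\leq\delta(L/K)\leq d(K'/K).
\]
\end{lemma}

\begin{proof}
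Put $L'=LK'$ and $L_0'=L_0K'$. We start with the first inequality. If $\delta(L/K)=d(L/L_0)$, it follows from (\ref{eq:sym}). Otherwise there is an $\OO_K$-derivation $D$ of $R$ with $v(\sum u^iDa_i)=1+\delta(L/K)$. Extend $D$ to a $K'$-derivation of $L'$. It preserves $\OO_{L_0'}$, and differentiating $h(u)=0$ gives
\[
v(Du/u)=\delta(L/K)-d(L/L_0).
\]
The ring $\OO_{L'}$ is a finite complete intersection over $\OO_{L_0'}$ (\cite[Lemma 7.1]{abbessaito}), so its different is generated by the Jacobian determinant of a presentation. By Cramer's rule, $\DD_{L'/L_0'}\cdot D(\OO_{L'})\subset\OO_{L'}$.

Since $e(L'/K')=1$, we have $v(\DD_{L'/L_0'})=d(L'/L_0')$, and $u$ is the product of an element of $K'$ and a unit. Hence $v(Du/u)\geq-d(L'/L_0')$. With (\ref{eq:sym}), this is the first inequality.

For the second, let $g\in\OO_K[y]$ be the Eisenstein polynomial of a prime of $K'$, of degree $n$. Write $\OO_{L'}=R'[[y]]/(g)$, where $R'$ is the ring of integers of a coefficient subfield of $L'/K$. By formal smoothness, lift $R\to\OO_{L'}$ to an $\OO_K$-algebra homomorphism $\varphi:R\to R'[[y]]$. Lift $u$ to an element $U$ of the form $y^{n/e}\cdot(\text{unit})$. Then
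\[
U^e+\sum\varphi(a_i)U^i=g\,W
\]
for some $W\in R'[[y]]$, and reduction modulo $\pi$ shows that $W$ is a unit.

Apply $y\,\partial/\partial y$ and reduce modulo $g$. The left side becomes $\pi$ times the image of $\eta$ under a linear form with values in $\OO_{L'}$, so it has valuation at least $1+\delta(L/K)$. The right side becomes $yg'(y)W$, which has valuation $1+d(K'/K)$.
\end{proof}

\begin{theorem}\label{thm:epp}
Let $L/K$ be admissible. Then $\tau(L/K)$ is rational and
\[
\frac{p-1}{p}\,\tau(L/K)\ \leq\ \Delta(L/K)\ \leq\ \delta(L/K)\ \leq\ \tau(L/K).
\]
The first inequality is an equality if $p^2\nmid e(L/K)$.
\end{theorem}

\begin{proof}
The number $\tau(L/K)$ is either $0$ or the last jump of $e_{L/K}$, so it is rational. For $0<s<\tau(L/K)$, Lemma \ref{lem:step} gives $e_{L/K}(s)\geq p$, with equality if $p^2\nmid e(L/K)$. So Theorem \ref{thm:hilbert} gives the assertions about the first inequality. The other two follow from Lemma \ref{lem:delta} and $d(K'/K)\leq c(K'/K)$.
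\end{proof}

\begin{ex}\label{ex:main}
Let $K=k((\pi))$, $L_0=k(T)((\pi))$ and $L=L_0(z)$, where
\[
z^p-z=T^{p^i}/\pi,\qquad i\geq1.
\]
With $u=1/z$ we have $\pi=T^{p^i}u^p/(1-u^{p-1})$. So $e(L/K)=p$ and $\delta(L/K)=d(L/L_0)=1-1/p$, independently of $i$.

Let $N=K(\varpi)$ with $\varpi^{p^{i+1}}=\pi$. The element $y=\varpi\big(z-\sum_{\nu=1}^i(T^{p^i}/\pi)^{1/p^\nu}\big)$ satisfies
\[
y^p-\varpi^{p-1}y=T.
\]
Hence $LN/N$ is weakly unramified and $d(LN/L_0N)=(p-1)p^{-i-1}$. If a finite Galois extension $K'$ eliminates the ramification, base change to $K'N$ shows that $d(LK'/L_0K')$ has the same value. By (\ref{eq:sym}) and Theorem \ref{thm:epp},
\[
\Delta(L/K)=(1-p^{-1})(1-p^{-i}),\qquad\tau(L/K)=1-p^{-i}.
\]

For $i=1$ we get $\tau(L/K)=\delta(L/K)$. In this case the infimum defining $\tau$ is not a minimum, because $\delta(L/K)\leq d(K'/K)<c(K'/K)$. The upper bound in Main Result \ref{res:epp} is approached as $i\to\infty$, and it is attained by every cyclic extension of degree $p$. Finally, $(p-1)p^{-i-1}$ lies in the value group of $K'$, so $p^{i+1}$ divides $[K':K]$.
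\end{ex}

We obtain a quantitative reduced fibre theorem.

\begin{corollary}
Let $\XX$ be a normal flat $\OO_K$-scheme of finite type, with geometrically reduced generic fibre and nonempty special fibre. Let $L_1,\ldots,L_r$ be the fraction fields of its completed local rings at the generic points of the special fibre. If
\[
s>\frac{p}{p-1}\max_i\delta(L_i/K),
\]
then for some $K'\in\KK_s$ the normalization of $\XX\otimes\OO_{K'}$ has reduced special fibre. There is no such $K'$ if $s\leq\max_i\delta(L_i/K)$.
\end{corollary}

\begin{proof}
Each $L_i/K$ is separable, because $\XX$ is excellent, and its residue field is finitely generated over $k$. So it is admissible. The special fibre of a normal scheme is reduced if and only if it is generically reduced. Here this means that $e(L_iK'/K')=1$ for all $i$. Now apply Theorem \ref{thm:epp} and take a compositum.
\end{proof}

Theorem \ref{thm:hilbert} can be restated in terms of a $\psi$-function. Define
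\[
\Psi_{L/K}(t)=\int_0^t\frac{e(L/K)}{e_{L/K}(s)}\,ds.
\]
For finite $L/K$ this is the classical $\psi_{L/K}$. By Lemma \ref{lem:step}, Theorem \ref{thm:hilbert} and (\ref{eq:limd}), we have the following.

\begin{corollary}
The function $\Psi_{L/K}$ is continuous, increasing, convex and piecewise linear, with integer slopes and finitely many breaks, all rational. For $t>0$,
\[
\Psi_{L/K}(t)=e(L/K)\lim_{K'\in\KK_t}d(LK'/L).
\]
For $t\geq\tau(L/K)$, we have $\Psi_{L/K}(t)=e(L/K)\big(t-\Delta(L/K)\big)$.
\end{corollary}

Leal's function satisfies $\psi^{\mathrm{ab}}_{L/K}(t)=e(L/K)t-\delta_\tor(L/K)$ for large $t$ (\cite{leal}). So by Theorem \ref{thm:epp}, for large $t$,
\[
0\leq\Psi_{L/K}(t)-\psi^{\mathrm{ab}}_{L/K}(t)\leq\delta_\tor(L/K)/p.
\]
The two functions differ in Example \ref{ex:main}.

\begin{remark}\label{rem:perfect}
If $k$ is only perfect, define the invariants after replacing $K$ and $L$ by the completions of $K_{\mathrm{ur}}$ and $LK_{\mathrm{ur}}$. Every finite Galois extension of $\widehat{K_{\mathrm{ur}}}$ is contained in one that comes from a finite Galois extension of $K$ with the same conductor, and unramified base change does not affect ramification indices. So the bounds for $\tau$ carry over whenever the new extension is admissible.
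\end{remark}

\section{Good and stable reduction with bounded conductor}\label{sec:global}

Let $X$ be a smooth proper $K$-scheme of pure dimension $q$, and $\XX$ a proper flat $\OO_K$-scheme with generic fibre $X$. The Jacobian ideal $\JJ$ is the $q$-th Fitting ideal of $\Omega^1_{\XX/\OO_K}$. Put
\[
j(\XX)=\sup_x v(x^*\JJ),
\]
where $x$ runs over the points of $\XX$ with values in the valuation rings of real-valued extensions of $K$. This is finite because $\JJ$ contains a power of $\pi$. Throughout the section we fix
\[
s>\max\{0,\,2j(\XX)-1\}.
\]

Let $r\geq1$, and let $\omega_1,\ldots,\omega_\nu$ be a basis of $V=H^0(X,\omega_X^{\otimes r})$. We first define a supremum norm on $V\otimes\Kb$. It is a variant of Temkin's geometric K\"ahler norm (\cite{temkin}).

\begin{definition}
Let $N\subset\Kb$ be finite over $K$. A \emph{frame} $\varphi$ over $N$ consists of a complete discrete valuation ring $A$ weakly unramified over $\OO_N$, a point $x\in X(A[1/\pi])=\XX(A)$, and $\OO_N$-derivations $D_1,\ldots,D_q$ of $A$. For $\omega\in V$, put
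\[
\varphi(\omega)=\big\langle x^*\omega,\,(D_1\wedge\cdots\wedge D_q)^{\otimes r}\big\rangle\in A[1/\pi].
\]
A \emph{test form} over $N$ is a map $\theta\circ\varphi:V\to N$, where $\theta:A\to\OO_N$ is $\OO_N$-linear.
\end{definition}

Frames and test forms over $N$ extend to every larger field. For $\omega\in V\otimes\Kb$, define
\[
\mathrm{w}(\omega)=\inf_\varphi v(\varphi(\omega)),\qquad\Lambda_r=\{\omega:\mathrm{w}(\omega)\geq0\}.
\]
Since $A$ is a completed free $\OO_N$-module, $\mathrm{w}(\omega)$ is also the infimum of $v(\ell(\omega))$ over all test forms $\ell$.

The values $v(\ell(\omega_k))$ are bounded below, because a fixed multiple of $\omega_k$ comes, locally on $\XX$, from a section of $(\Omega^q_{\XX/\OO_K})^{\otimes r}$. The test forms span the dual of $V\otimes\Kb$. Indeed, if $\omega$ does not vanish at a point, then the Gauss valuation of a small polydisc around that point, with the coordinate derivations, is a frame with $\varphi(\omega)\neq0$. Therefore
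\[
\gamma=\inf_{\ell_1,\ldots,\ell_\nu}v\big(\det(\ell_i(\omega_k))\big),
\]
where the $\ell_i$ run over all test forms, is a real number.

\begin{proposition}\label{prop:deform}
Let $\ell_1,\ldots,\ell_\nu$ be test forms with $\det(\ell_i(\omega_k))\neq0$. There are $K'\in\KK_s$ and test forms $\ell_1',\ldots,\ell_\nu'$ over $K'$ such that
\[
v\big(\det(\ell'_i(\omega_k))\big)\leq v\big(\det(\ell_i(\omega_k))\big).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:congruence}, with $\mu=\max\{1,2j(\XX)\}$, to a field over which all the $\ell_i$ are defined. We may then regard them as test forms over $N_0$. Now let $\lambda$ be a variable, and put
\[
B=\OO_K\langle\lambda\rangle[y]/(f_\lambda),
\]
where $\OO_K\langle\lambda\rangle$ is the $\pi$-adic completion of $\OO_K[\lambda]$. We claim that every test form $\ell$ over $N_0$ is the specialization at $\lambda=0$ of a $K$-linear map $\tilde\ell:V\to B[1/\pi]$ whose specialization at each $\lambda_0\in\OO_K$ is a test form over $N_{\lambda_0}$.

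Let $\ell$ be given by $(A,x,D_1,\ldots,D_q)$ and $\theta$. Write $A=R[y]/(f)$, where $R$ is weakly unramified over $\OO_K$ and has the same residue field $l$ as $A$. Put
\[
\tilde A=R\langle\lambda\rangle[y]/(f_\lambda).
\]
This ring is Noetherian, $\pi$-adically complete and flat over $\OO_K$. In it, $y^n$ is $\pi$ times a unit, and $\tilde A/(y)=l[\lambda]$. In particular $\tilde A$ is a domain. The same holds for $B$, with $B/(y)=k[\lambda]$.

We first deform the point $x$. It factors through an affine open subscheme $\Spec\OO_K[T_1,\ldots,T_{q+\kappa}]/I$ of $\XX$. Choose $g_1,\ldots,g_\kappa\in I$ and a $\kappa\times\kappa$ minor $J$ of their Jacobian matrix such that $J(x)$ generates $x^*\JJ$. Write $x^*\JJ=(y^{m'})$. Then $2m'\leq2n\,j(\XX)<m$.

Lift the coordinates of $x$ to a tuple $\xi$ in $R[y]$, and regard it as a tuple in $\tilde A$. In $\tilde A$ we have $f=-\lambda\pi^ay^b\in\lambda y^m\tilde A$. Hence
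\[
g_i(\xi)\in\lambda y^m\tilde A,\qquad J(\xi)\in y^{m'}\tilde A^\times.
\]
By Newton's lemma (\cite[III, \S4.5]{bourbaki}), there is a tuple $\tilde x\equiv\xi\pmod{\lambda y^{m-m'}}$ with $g_i(\tilde x)=0$ for all $i$. It specializes to $x$ at $\lambda=0$, and $J(\tilde x)$ is invertible in $\tilde A[1/\pi]$.

The $K$-scheme $Z=\{g_1=\cdots=g_\kappa=0,\ J\neq0\}$ is smooth of pure dimension $q$, so $X\cap Z$ is open and closed in $Z$. The connected scheme $\Spec\tilde A[1/\pi]$ maps to $Z$, and its image meets $X$. Thus $\tilde x\in X(\tilde A[1/\pi])$.

Next we deform the derivations and $\theta$. On $R$, write $D_k=\sum_{i<n}y^iD_{k,i}$ and $\theta=\sum_{i<n}y^i\theta_i$. Here the $D_{k,i}$ are $\OO_K$-derivations of $R$, and the $\theta_i:R\to\OO_K$ are $\OO_K$-linear. The same formulas, applied coefficientwise, define $B$-derivations $\tilde D_k$ of $\tilde A$ and a $B$-linear map $\tilde\theta:\tilde A\to B$. Then
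\[
\tilde\ell(\omega)=\tilde\theta\,\big\langle\tilde x^*\omega,\,(\tilde D_1\wedge\cdots\wedge\tilde D_q)^{\otimes r}\big\rangle
\]
has the properties claimed.

Put $\Theta=\det(\tilde\ell_i(\omega_k))\in B[1/\pi]$. It is nonzero, so $\Theta=y^t\Theta_1$ with $t\in\Z$ and $\Theta_1\in B\setminus yB$. Its specialization at $\lambda=0$ has valuation at least $t/n$.

The image of $\Theta_1$ in $k[\lambda]$ is a nonzero polynomial. Choose a unit $\lambda_0\in\OO_K$ whose residue is not a root of it. The specialization of $\Theta$ at $\lambda_0$ has valuation exactly $t/n$. Take for $K'$ the Galois closure of $N_{\lambda_0}$, which lies in $\KK_s$ by Lemma \ref{lem:congruence}(iii).
\end{proof}

\begin{theorem}\label{thm:norm}
For every $\varepsilon>0$, there are $K'\in\KK_s$ and test forms $\ell_1,\ldots,\ell_\nu$ over $K'$ such that, for all $\omega\in V\otimes\Kb$,
\[
\min_iv(\ell_i(\omega))-\varepsilon\ \leq\ \mathrm{w}(\omega)\ \leq\ \min_iv(\ell_i(\omega)).
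\]
If the infimum $\gamma$ is attained, this holds with $\varepsilon=0$. In that case $\Lambda_r$ is generated by an $\OO_{K'}$-lattice of $V\otimes K'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:deform}, there are test forms $\ell_i$ over some $K'\in\KK_s$ whose determinant has valuation at most $\gamma+\varepsilon$. If $\gamma$ is attained, we can take $\varepsilon=0$. Write any test form as $\ell=\sum\alpha_i\ell_i$. By Cramer's rule and the definition of $\gamma$, we have $v(\alpha_i)\geq-\varepsilon$. This gives the inequalities. When $\varepsilon=0$, $\Lambda_r$ is generated by the basis of $V\otimes K'$ dual to the $\ell_i$.
\end{proof}

By a semistable model of $X_N$ we mean a proper model $\YY$ over $\OO_N$ that is \'etale locally of the form $\Spec\OO_N[t_0,\ldots,t_q]/(t_0\cdots t_a-\pi_N)$. Let $\omega_\YY$ be its relative dualizing sheaf. If $\omega_X$ is ample and the canonical ring $\bigoplus_rH^0(\YY,\omega_\YY^{\otimes r})$ is finitely generated, we call its $\Proj$ the stable model.

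We say that $(X,\LL)$ has potentially good reduction if, for some finite $N/K$, $X_N$ has a smooth proper model on which $\LL$ extends to an ample line bundle. An object over $\OO_N$ is \emph{defined over} $K'$ if its base change to $\OO_{\Kb}$ comes from a lattice in $V\otimes K'$, or from a model of $X_{K'}$, as the case may be.

\begin{theorem}\label{thm:reduction}
Let $s>\max\{0,\,2j(\XX)-1\}$.
\begin{enumerate}[(i)]
\item Let $\YY$ be a semistable model of $X_N$. For each $r$, the lattice $H^0(\YY,\omega_\YY^{\otimes r})$ is defined over some $K'\in\KK_s$. So is the stable model, when it exists.
\item Assume that $X$ is geometrically connected, that $H^0(X,\omega_X^{\otimes r})\neq0$ for some $r\geq1$, and that $(X,\LL)$ has potentially good reduction. Then $X$ has a smooth projective model over $\OO_{K'}$ for some $K'\in\KK_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $M=H^0(\YY,\omega_\YY^{\otimes r})$. We show that $\Lambda_r=M\otimes\OO_{\Kb}$ and that $\gamma$ is attained.

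Consider a frame over a field $N'\supset N$. Its point extends to $x\in\YY(A)$. After an unramified extension of $A$, to which the derivations extend, $x$ factors through a chart as above. There $\omega_\YY$ is generated by
\[
d\log t_1\wedge\cdots\wedge d\log t_a\wedge dt_{a+1}\wedge\cdots\wedge dt_q.
\]
For $i\leq a$, the element $x^*t_i$ is the product of a nonzero element of $N'$ and a unit, so $D_k(x^*t_i)/x^*t_i\in A$. Hence every test form takes integral values on $M$.

On the other hand, the completed local rings of $\YY$ at the generic points of the special fibre give frames over $N$, with the derivations dual to \'etale coordinates. Since the special fibre is reduced, the resulting test forms separate the elements of $M/\pi_NM$. So $\nu$ of them form a basis of the dual of $M$.

It follows that $\Lambda_r=M\otimes\OO_{\Kb}$ and that these $\nu$ forms attain $\gamma$. By Theorem \ref{thm:norm}, $M$ is defined over some $K'\in\KK_s$.

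For sufficiently divisible $r$, the stable model is the schematic closure of $X_N$ in $\mathbb{P}(M)$. Schematic closure commutes with flat base change, so the stable model is defined over the same $K'$.

(ii) Let $\YY$ be a smooth proper model of $X_N$, with an ample extension $\tilde\LL$ of $\LL$. By the proof of (i) and Theorem \ref{thm:norm}, there are $K'\in\KK_s$, a frame $\varphi=(A,x,D_1,\ldots,D_q)$ over $K'$, and $\omega\in\Lambda_r$ with $v(\varphi(\omega))=0$. Enlarge $N$ so that it contains $K'$ and $\omega$ is defined over it. Put $A_N=A\otimes_{\OO_{K'}}\OO_N$, so that $x\in\YY(A_N)$.

Let $t_1,\ldots,t_q$ be \'etale coordinates on $\YY$ at the image of the closed point. Since $\omega$ is integral on $\YY$ and $\varphi(\omega)$ is a unit, $\det(D_k(x^*t_i))$ is a unit. So the residues of the $x^*t_i$ have linearly independent differentials, and they are algebraically independent over the perfect field $k$. Therefore $x$ sends the closed point to the generic point of the special fibre, which is irreducible. As $\YY$ is normal, a section $\sigma$ of a power of $\LL$ on $X_N$ extends to $\YY$ if and only if $x^*\sigma$ is integral.

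Trivialize $x^*\LL$ over $A[1/\pi]$. Then $x^*\tilde\LL=\alpha A_N$ for some $\alpha\in N^\times$. After replacing $\LL$ by a power, we may assume that $\tilde\LL$ is very ample and that $v(\alpha)\in\Z$. After rescaling the trivialization, $\alpha=1$. Put
\[
M'=\{\sigma\in H^0(X_{K'},\LL):x^*\sigma\in A\}.
\]
By flatness and the preceding paragraph, $M'\otimes_{\OO_{K'}}\OO_N=H^0(\YY,\tilde\LL)$. So the schematic closure of $X_{K'}$ in $\mathbb{P}(M')$ becomes $\YY$ over $\OO_N$. By descent, it is smooth over $\OO_{K'}$.
\end{proof}

\begin{corollary}
Let $X\subset\mathbb{P}^{q+1}_K$ be a smooth hypersurface defined by a primitive form $F$ over $\OO_K$ of degree $h\geq2$. Then Theorems \ref{thm:norm} and \ref{thm:reduction} hold for every $s>\max\{0,\,v(\Disc F)-1\}$.
\end{corollary}

\begin{proof}
Let $\XX$ be the hypersurface $F=0$ over $\OO_K$. We show that $2j(\XX)\leq v(\Disc F)$. Let $x$ be a point of $\XX$ with values in a valuation ring. After a unimodular change of coordinates, $x=(1:0:\cdots:0)$. Then the coefficient $b_0$ of $T_0^h$ is zero, and $x^*\JJ$ is generated by the coefficients $b_i$ of $T_0^{h-1}T_i$ for $i\geq1$.

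It suffices to see that the universal discriminant lies in $(b_0)+(b_1,\ldots,b_{q+1})^2$, and this can be checked over $\Q$. The discriminant vanishes when all the $b_i$ vanish. A general form with this property has a nondegenerate double point at $x$. Adding $\epsilon\,T_0^{h-1}T_i$, with $\epsilon^2=0$ and $i\geq1$, only moves that double point. So the terms linear in $b_1,\ldots,b_{q+1}$ vanish as well.
\end{proof}

\begin{ex}
Let $M/K$ be cyclic of degree $p$, and $\XX=\Spec\OO_M$. Then $V=M$ and $\Lambda_r=\OO_{\Kb}^{\,p}$. This lattice is defined over $K'$ if and only if $M\subset K'$. By (R3),
\[
c(M/K)=\frac{p}{p-1}\,j(\XX)-1.
\]
So for $p=2$ the bound in Theorem \ref{thm:reduction}(i) cannot be lowered. Products with abelian schemes give examples in every dimension.
\end{ex}

This example and Theorem \ref{thm:epp} suggest the following question, which we leave open.

\begin{question}
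For odd $p$, does Theorem \ref{thm:reduction} hold for every $s>\max\{0,\,\frac{p}{p-1}j(\XX)-1\}$?
\end{question}

\end{document}
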